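\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[myheadings]{fullpage}
\usepackage{hyperref}
\hypersetup{colorlinks, citecolor=blue, linkcolor=red, urlcolor=black}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\typ}{type}
\DeclareMathOperator{\PF}{PF}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{On the type of nearly Gorenstein semigroups of codimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

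\begin{document}

\begin{abstract}
Jafari, Strazzanti, and Zarzuela Armengou proved that a nearly Gorenstein, non-Gorenstein simplicial affine semigroup ring of dimension $d$ and codimension three has Cohen-Macaulay type between $d$ and $3$. We give a short proof, which includes the case $d=1$ instead of quoting it. The upper bound comes from one computation in Koszul homology and one double counting. For $d\geq 2$ its proof does not use the semigroup, and it applies to local domains.
\end{abstract}

\maketitle

\section*{Introduction}

Let $(R,\fm)$ be a Cohen-Macaulay local ring, or positively graded algebra over a field, with canonical module $\omega$. The trace $\tr(\omega)$ is the sum of the images of all homomorphisms $\omega\to R$, and it is the unit ideal precisely for Gorenstein rings. Following Herzog, Hibi, and Stamate \cite{HHS}, one calls $R$ \emph{nearly Gorenstein} when $\fm\subseteq\tr(\omega)$. Another measure of the distance from the Gorenstein property is the Cohen-Macaulay type, and one may ask whether it has to be small for a nearly Gorenstein ring.

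For semigroup rings this question begins in codimension three, since numerical semigroups with four generators can have arbitrarily large type \cite{FGH}. Moscariello \cite{M} showed that the almost symmetric ones have type at most three, and Herzog and Watanabe gave a second proof in \cite[Section~5]{HW}. Moscariello and Strazzanti \cite[Theorem~2.4]{MS} obtained the same bound for those which are nearly Gorenstein but not almost symmetric. Jafari, Strazzanti, and Zarzuela Armengou \cite[Theorem~3.9]{JSZ} then proved that
\[
d\leq\typ(S)\leq 3
\]
for every simplicial affine semigroup $S$, fully embedded in $\NN^d$ and of embedding dimension $d+3$, that is nearly Gorenstein but not Gorenstein. For $d\geq2$ their proof is a case analysis of factorizations in an Ap\'ery set, prepared by eight auxiliary statements in codimension three. For $d=1$ it quotes \cite{MS}, which in turn quotes \cite{M}.

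The purpose of this note is to replace all three arguments by a short one. By linear algebra, either some canonical ideal contains two elements that are independent modulo $\fm^2$, or $S$ is an almost symmetric numerical semigroup. In the first case the quotient by that ideal is Gorenstein of codimension at most two, and the bound is read off from a long exact sequence of Koszul homology. In the second case it follows by estimating one sum in two ways. Beyond this we use only the standard facts listed in Section~1.

Several ingredients have earlier sources. For numerical semigroups, the alternative above is contained in \cite[Proposition~1.3]{MS}. Zhang \cite{Z} restated it by means of a canonical ideal containing two variables, and used that the quotient is a complete intersection to find the Betti numbers in the four-generated case; the bound on the type is an input to that work. Our double counting is built on Moscariello's count of zeros in row-factorization matrices \cite{M}, and our proof of the lower bound is that of \cite[Proposition~2.3]{JSZ} in ring-theoretic language. What we add is the alternative for local domains of any dimension, the Koszul argument, and a form of the count that gives the sharp bound at once.

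The note has three sections. The first fixes the notation and recalls the background. In Section~2 we prove the lower bound and the alternative, see Propositions~\ref{lower} and~\ref{alternative}. Section~3 treats the two cases, in Propositions~\ref{koszul} and~\ref{count}, and concludes with Theorem~\ref{main}. On the way we obtain the upper bound for nearly Gorenstein local domains of dimension at least two, see Corollary~\ref{domains}.

\section{Canonical ideals and the trace}

In what follows $(R,\fm)$ is a Cohen-Macaulay local domain of dimension $d\geq1$ that is a quotient of a regular local ring. Its canonical module $\omega$ will be regarded as a fractional ideal. Every homomorphism $\omega\to R$ is multiplication by an element of $\omega^{-1}=\{\alpha\in Q(R) : \alpha\omega\subseteq R\}$, where $Q(R)$ is the field of fractions, and hence $\tr(\omega)=\omega^{-1}\omega$. A \emph{canonical ideal} is a proper ideal of $R$ isomorphic to $\omega$. We need three facts from \cite{BH}.

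\begin{itemize}
\item[(F1)] The module $\omega$ is Cohen-Macaulay of dimension $d$ and type one, and its minimal number of generators is $\typ(R)$. In particular, $R$ is Gorenstein if and only if $\omega$ is principal \cite[Section~3.3]{BH}.
\item[(F2)] If $I$ is a canonical ideal, then $R/I$ is a Gorenstein ring of dimension $d-1$ \cite[Proposition~3.3.18]{BH}.
\item[(F3)] Let $P$ be a regular local ring with regular system of parameters $\by$, and let $N\neq0$ be a Cohen-Macaulay $P$-module of dimension $\dim P-c$. The Koszul homology $H_i(\by;N)$ is a vector space over the residue field, and its dimension is the $i$-th Betti number of $N$. This number is zero for $i>c$ and is the type of $N$ for $i=c$ \cite[Corollary~1.6.14 and Theorem~1.6.16]{BH}.
\end{itemize}

By $S$ we denote a submonoid of $\NN^d$ with minimal generators $\ba_1,\dots,\ba_{d+r}$ that is simplicial and fully embedded. Thus, after renumbering, $\ba_1,\dots,\ba_d$ are linearly independent and $S\subseteq\sum_{i=1}^d\QQ_{\geq0}\,\ba_i$. Let $\KK$ be any field, and assume that $\KK[S]=\KK[\bx^{\ba} : \ba\in S]$ is Cohen-Macaulay. One calls $S$ Gorenstein or nearly Gorenstein if $\KK[S]$ is so, and $\typ(S)$ is the type of $\KK[S]$.

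When $S$ is given, $R$ will be the localization of $\KK[S]$ at its monomial maximal ideal. It has dimension $d$, embedding dimension $d+r$, and type $\typ(S)$, and it is (nearly) Gorenstein exactly when $S$ is. The monomials $\bx^{\ba_1},\dots,\bx^{\ba_d}$ form a system of parameters of $R$. We also use the classical description of the canonical module by monomials.

\begin{itemize}
\item[(F4)] The canonical module of $\KK[S]$ can be chosen to be a fractional ideal generated by Laurent monomials \cite[Theorem~3.8]{GSW}. If $S$ is a numerical semigroup, that is, $d=1$ and $\NN\setminus S$ is finite, then one may take as minimal generators the $x^{-f}$ with $f$ in the set of pseudo-Frobenius numbers
\[
\PF(S)=\{f\in\ZZ\setminus S : f+s\in S \text{ for all } s\in S\setminus\{0\}\},
\]
and so $\typ(S)=|\PF(S)|$; see for instance \cite[p.~593]{HW}.
\end{itemize}

The following observation will be used twice.

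\begin{lemma}\label{regular}
Let $0\neq w\in\omega$. If $(y,z)\,\omega\subseteq wR$ for a regular sequence $y,z$ in $R$, then $R$ is Gorenstein.
\end{lemma}

\begin{proof}
Let $u\in w^{-1}\omega$. Then $yu$ and $zu$ lie in $R$, and $z(yu)=y(zu)$ gives $yu\in yR$, that is, $u\in R$. Hence $\omega=wR$.
\end{proof}

\section{Nearly Gorenstein rings and semigroups}

The two results of this section hold in any codimension. The first is the lower bound, which is \cite[Corollary~2.4]{JSZ}.

\begin{proposition}\label{lower}
A nearly Gorenstein semigroup $S$ is either Gorenstein or of type at least $d$.
\end{proposition}

\begin{proof}
Put $t=\typ(S)$, and let $w_1,\dots,w_t$ be monomials generating the canonical module of $\KK[S]$. Its trace is the sum of the $t$ monomial ideals $C_p=\bigcap_{q=1}^t w_pw_q^{-1}\KK[S]$, and so each of $\bx^{\ba_1},\dots,\bx^{\ba_d}$ lies in some $C_p$. If $t<d$, two of them lie in the same $C_p$. They form a regular sequence in $R$, and $C_p\,\omega\subseteq w_pR$. Thus $R$ is Gorenstein by Lemma~\ref{regular}.
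\end{proof}

The second result rests on the familiar principle that, in a linear space of maps of rank at most one, the non-zero maps share their image or their kernel.

\begin{proposition}\label{alternative}
Let $R$ be nearly Gorenstein but not Gorenstein, and let $W$ be a set of generators of $\omega$. Then at least one of the following holds:
\begin{enumerate}
\item some canonical ideal contains two elements that are linearly independent modulo $\fm^2$;
\item $d=1$ and $\fm\,\omega\subseteq wR$ for some $w\in W$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $\omega$ is not principal, every $\alpha\in\omega^{-1}$ satisfies $\alpha\omega\subseteq\fm$, and so it induces a linear map $\bar\alpha\colon\omega/\fm\omega\to\fm/\fm^2$. Suppose that (1) fails. As $\alpha\omega$ is zero or a canonical ideal, every $\bar\alpha$ has rank at most one.

Since $\omega^{-1}\omega=\fm$, there are $\alpha_1,\dots,\alpha_n\in\omega^{-1}$ such that the images of the $\bar\alpha_i$ are lines with direct sum $\fm/\fm^2$. For $\alpha=\alpha_1+\dots+\alpha_n$ we get $\ker\bar\alpha=\bigcap_i\ker\bar\alpha_i$. This subspace has codimension at most one, so the hyperplanes $\ker\bar\alpha_i$ coincide. Choose $w\in W$ whose class is outside this hyperplane. By Nakayama's lemma $\alpha_1w,\dots,\alpha_nw$ generate $\fm$, whence
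\[
\fm\,\omega=w(\alpha_1\omega+\dots+\alpha_n\omega)\subseteq wR.
\]
By Lemma~\ref{regular} there is no regular sequence of length two in $\fm$, and so $d=1$.
\end{proof}

\section{The type in codimension three}

We now bound the type in each of the two cases of Proposition~\ref{alternative}. In the first one the nearly Gorenstein property plays no further role.

\begin{proposition}\label{koszul}
Let $R$ have embedding dimension at most $d+3$. If a canonical ideal $I$ contains two elements that are linearly independent modulo $\fm^2$, then $\typ(R)\leq3$.
\end{proposition}

\begin{proof}
Put $t=\typ(R)$ and $A=R/I$. Write $R$ as a quotient of a regular local ring $P$ of dimension $d+3$, and choose a regular system of parameters $\by=y_1,\dots,y_{d+3}$ of $P$ such that $y_1$ and $y_2$ map into $I$. Let $\by'=y_3,\dots,y_{d+3}$. For a $P$-module $N$, let $K(\by;N)$ be the Koszul complex, with exterior variables $e_1,\dots,e_{d+3}$, and write $H_i(N)=H_i(\by;N)$.

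By (F2), $A$ is a Gorenstein quotient of codimension two of the regular ring $P/(y_1,y_2)$. By (F3) its Betti numbers over that ring are $1,b,1$, and $b=2$ because their alternating sum is zero. Since $y_1$ and $y_2$ annihilate $A$, setting $K'=K(\by';A)$ we have a direct sum of complexes
\begin{equation}\label{split}
K(\by;A)=K'\oplus (e_1\wedge K')\oplus (e_2\wedge K')\oplus (e_1\wedge e_2\wedge K').
\end{equation}
Hence $H_0(A),\dots,H_4(A)$ have dimensions $1,4,6,4,1$.

We have $H_4(R)=0$ by (F3), and $H_0(R)\to H_0(A)$ is bijective. So the projection $\pi\colon R\to A$ gives exact sequences
\begin{gather*}
0\longrightarrow H_4(A)\longrightarrow H_3(I)\longrightarrow H_3(R)\xrightarrow{\ \pi_3\ }H_3(A),\\
H_1(R)\xrightarrow{\ \pi_1\ }H_1(A)\longrightarrow H_0(I)\longrightarrow0.
\end{gather*}
By (F1) and (F3), $H_3(I)$ has dimension $1$, while $H_3(R)$ and $H_0(I)=I/\fm I$ have dimension $t$. In particular $H_4(A)\to H_3(I)$ is bijective, and so $\pi_3$ is injective. Suppose that $t\geq4$. As $H_3(A)$ and $H_1(A)$ have dimension $4$, it follows that $\pi_3$ is surjective and $\pi_1=0$.

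Let $\iota_j$ be the contraction that removes $e_j$, so that the Koszul differential is $\sum_jy_j\iota_j$. The $\iota_j$ anticommute. Therefore $\delta=\iota_2\iota_1$ commutes with the differential and induces maps $\delta\colon H_3(N)\to H_1(N)$, natural in $N$. From $\delta\pi_3=\pi_1\delta=0$ we see that $\delta$ vanishes on $H_3(A)$. On the other hand, since $b\neq0$, there is a $1$-cycle $z$ of $K'$ that is not a boundary. By \eqref{split}, $e_1\wedge e_2\wedge z$ is a cycle and $\delta[e_1\wedge e_2\wedge z]=[z]\neq0$ in $H_1(A)$, a contradiction.
\end{proof}

Propositions~\ref{alternative} and~\ref{koszul} already give the upper bound for $d\geq2$, with no grading and no simpliciality assumption.

\begin{corollary}\label{domains}
Let $R$ be a nearly Gorenstein local domain that is a quotient of a regular local ring. If $R$ has dimension $d\geq2$ and embedding dimension at most $d+3$, then $\typ(R)\leq3$.
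\end{corollary}

The second case leads to the almost symmetric numerical semigroups, and the next statement is Moscariello's theorem \cite[Theorem~1]{M}. The pairing in the proof is his, and so is the idea that two sums $f+n_i$ which are multiples of the same generator improve the count. Here we look at all the factorizations of $f+n_i$ simultaneously instead of choosing one. Each generator then has at most one exceptional multiple, and no case analysis is left.

\begin{proposition}\label{count}
Let $S$ be a numerical semigroup with minimal generators $n_1,\dots,n_\nu$, where $2\leq\nu\leq4$. Assume that there is $F\in\PF(S)$ such that $F-f+n_i\in S$ for all $f\in\PF(S)$ and all $i$. Then $\typ(S)\leq3$.
\end{proposition}

\begin{proof}
Let $G=\PF(S)\setminus\{F\}$. If $f\in G$, then $F-f\notin S$, since otherwise $F=f+(F-f)\in S$. So $F-f\in\PF(S)$ by the assumption, and $F-f\in G$ because $f\neq0$. Give each integer $v$ the weight
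\[
\rho(v)=\begin{cases}2&\text{if } v\in S,\\ 1&\text{if } v\in G,\\ 0&\text{otherwise.}\end{cases}
\]
The integers $v$ and $F-v$ cannot both be in $S$, and if one of them is in $G$, then so is the other. Hence $\rho(v)+\rho(F-v)\leq2$. For each of the $\nu|G|$ pairs $(f,i)$ with $f\in G$ and $1\leq i\leq\nu$, set
\[
\sigma(f,i)=\sum_{j\neq i}\rho(f+n_i-n_j).
\]
The involution $(f,i,j)\mapsto(F-f,j,i)$ of the $\nu(\nu-1)|G|$ triples with $j\neq i$ replaces $v=f+n_i-n_j$ by $F-v$. Therefore
\begin{equation}\label{above}
\sum_{(f,i)}\sigma(f,i)\leq\nu(\nu-1)|G|.
\end{equation}

To estimate this sum from below, call $s\in S$ \emph{$k$-pure} if $\{j : s-n_j\in S\}=\{k\}$. Such an $s$ is a multiple of $n_k$. For every pair $(f,i)$ the element $s=f+n_i$ of $S$ is non-zero, since otherwise $n_j-n_i=f+n_j\in S$ for $j\neq i$, against the minimality of the generators. So the set $\{j : s-n_j\in S\}$ is not empty, and it does not contain $i$. Thus $\sigma(f,i)\geq4$ unless $s$ is $k$-pure for some $k\neq i$.

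Fix $k$, and suppose that $f+n_i$ is $k$-pure for exactly $c\geq1$ pairs $(f,i)$. For such a pair $f+n_i$ is the largest $k$-pure element, because $(f+n_i+\lambda n_k)-n_i=f+\lambda n_k\in S$ for all $\lambda\geq1$. Hence the $c$ pairs give one and the same element $s$, and they correspond bijectively to the indices $j$ with $s-n_j\in G$. So each of them has $\sigma(f,i)=2+(c-1)$, and together they contribute
\[
c(c+1)=4c-2+(c-1)(c-2)\geq4c-2.
\]
Since there are $\nu$ values of $k$, we obtain
\begin{equation}\label{below}
\sum_{(f,i)}\sigma(f,i)\geq4\nu|G|-2\nu.
\end{equation}
Comparing \eqref{above} and \eqref{below} gives $(5-\nu)|G|\leq2$, and so $\typ(S)=|G|+1\leq3$.
\end{proof}

The theorem of Jafari, Strazzanti, and Zarzuela Armengou follows.

\begin{theorem}\label{main}
Let $S$ be a simplicial affine semigroup, fully embedded in $\NN^d$, with at most $d+3$ minimal generators. If $\KK[S]$ is nearly Gorenstein but not Gorenstein, then $d\leq\typ(S)\leq3$.
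\end{theorem}

\begin{proof}
The lower bound is Proposition~\ref{lower}, and for $d\geq2$ the upper bound is Corollary~\ref{domains}. Let $d=1$. Dividing by the greatest common divisor of the generators, we may assume that $S$ is a numerical semigroup. It has minimal generators $n_1,\dots,n_\nu$ with $\nu\leq4$, and $\nu\geq2$ because $S$ is not Gorenstein.

Apply Proposition~\ref{alternative} with $W=\{x^{-f} : f\in\PF(S)\}$. In case (1) we conclude by Proposition~\ref{koszul}. In case (2) there is $F\in\PF(S)$ such that $x^{n_i}x^{-f}\in x^{-F}R$ for all $f\in\PF(S)$ and all $i$. The order at $x=0$ of a non-zero element of $R$ belongs to $S$. Hence $F-f+n_i\in S$, and Proposition~\ref{count} applies.
\end{proof}

Neither bound can be improved, as shown by \cite[Examples~2.5, 3.10, and~3.11]{JSZ}. We close with two examples on the limits of Propositions~\ref{count} and~\ref{koszul}.

\begin{example}
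Let $S=\langle4,5,6,7\rangle$, so that $F=3$ and $G=\{1,2\}$. The sums $f+n_i$ are $5,6,7,8$ for $f=1$ and $6,7,8,9$ for $f=2$. The corresponding values of $\sigma$ are $2,3,3,3$ and $3,3,3,4$. They add up to $24$, and so both \eqref{above} and \eqref{below} are equalities.
\end{example}

\begin{example}
The semigroup $S=\langle16,17,19,39\rangle$, taken from \cite[Section~4]{MS}, has $\PF(S)=\{37,59,61,79\}$ and thus type four. Its canonical ideal $x^{95}\omega=(x^{16},x^{34},x^{36},x^{58})$ is not contained in $\fm^2$. Hence one element outside $\fm^2$ would not suffice in Proposition~\ref{koszul}.
\end{example}

\end{document}
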